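\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\bf Lemma}
\newtheorem{proposition}[theorem]{\indent\bf Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent\bf Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{\uppercase{Subharmonic and Quasi-Periodic Solutions of a Periodically Forced Doubly Nonlinear Equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

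\footnotetext{2020 \textit{Mathematics Subject Classification}.
Primary 35B15; Secondary 35B10, 35B40, 35K92, 47J35.}
\footnotetext{\textit{Key words and phrases}. Doubly nonlinear parabolic equation,
periodic forcing, almost periodic solution, subharmonic solution, frequency module.}

\begin{abstract}
We study the large-time behavior of $|u_t|^{p-2}u_t-\Delta_m u=f$ in a bounded domain of $\R^d$, with the Dirichlet condition and a continuous time-periodic force $f$. If $p=2$ or $m=2$, all solutions converge to a single periodic solution. For general exponents we show that every solution with continuous initial datum converges to an almost periodic solution, which has the period of $f$ when $d=1$. (For $p<2$ this part assumes H\"older continuity of $f$ in time.) Our main result is a converse for $p\ne2$ and $m\neq2$. If $d>m/(m-1)$, then every countable group of frequencies containing that of the force is the frequency module of a solution, for a suitable H\"older continuous force. Every such group of rational frequencies occurs as soon as $d\ge2$. Thus a scalar equation with strictly convex energy and dissipation can have stable quasi-periodic solutions under periodic forcing, and the Baillon--Haraux theorem does not extend to doubly nonlinear equations.
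\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^d$ be a bounded domain with $C^2$ boundary and let $p,m\in(1,\infty)$. The subject of this paper is the large-time behavior of solutions to
\begin{equation*}
\text{\rm (DNP)}\quad
\begin{cases}
~|u_t|^{p-2}u_t-\Delta_m u=f(x,t), & x\in\Omega,\\
~u(x,t)=0, & x\in\partial\Omega,
\end{cases}
\end{equation*}
where $\Delta_m u=\nabla\cdot(|\nabla u|^{m-2}\nabla u)$ and $f$ is $T$-periodic in $t$. This is the model case of the doubly nonlinear evolution equation
\begin{equation}\label{abs}
d\psi(u'(t))+\partial\phi(u(t))\ni f(t)
\end{equation}
with a convex dissipation potential $\psi$ and a convex energy $\phi$.

The existence theory for \eqref{abs} is well developed. For the Cauchy problem we refer to Barbu \cite{Bar}, Colli--Visintin \cite{CV}, Colli \cite{C} and Akagi--Stefanelli \cite{AS1}. Periodic solutions were obtained by Akagi--Stefanelli \cite{AS2} in Hilbert spaces and by Koike--\^Otani--Uchida \cite{KOU} in uniformly convex Banach spaces. The latter result applies to (DNP) when $p<dm/(d-m)_+$. The next questions are whether the periodic solution is unique and whether it describes the behavior of the other solutions. A remark in \cite{KOU} identifies the cross terms which defeat the usual uniqueness proof.

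When $\psi$ is the squared norm of a Hilbert space, the answer is the theorem of Baillon--Haraux \cite{BH}: if a $T$-periodic solution exists, then every solution converges weakly to one, and any two of them differ by a constant vector. For (DNP) with $p=m$ and $f=0$, the large-time behavior was studied by Hynd--Lindgren \cite{HL}; see also \cite{CD}, \cite{DFR} for viscosity solutions of such equations. We know of no result which answers the two questions for the forced equation with $p\neq2$ and $m\ne2$.

For comparison, periodic reaction-diffusion equations with a nonconvex energy may have stable subharmonic solutions \cite{DH}, \cite{Tak}. Even there, a typical solution converges to a solution whose period is a multiple of $T$ (Pol\'a\v{c}ik--Tere\v{s}\v{c}\'ak \cite{PT}), and in one space dimension the period is $T$ itself (Chen--Matano \cite{CM}).

We show that the behavior of (DNP) is quite different. Solutions are asymptotically almost periodic, and they are asymptotically $T$-periodic if $d=1$, $p=2$ or $m=2$ (Theorem \ref{Th1}). On the other hand, if $p\ne2$ and $m\ne2$, the periodic solutions may form an infinite-dimensional set, and subharmonic solutions of all orders appear for $d\ge2$. For $d>m/(m-1)$, {\it every} countable group of frequencies containing $1/T$ occurs (Theorem \ref{Th2}). In particular, for $p,m>2$ the possible frequency modules are completely determined in every dimension. The forces in these examples are H\"older continuous, and for $p=m$ they can have any prescribed finite number of derivatives (in high dimension, if irrational frequencies are required).

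The idea is as follows. Since $\alpha(s)=|s|^{p-2}s$ is nonlinear, there is a periodic profile $G$ with negative mean such that $\alpha^{-1}(G)$ has positive mean. Take for $f$ a rapidly oscillating traveling wave with profile $G$. Where diffusion is strong, the solution responds to the mean of $G$ and sinks. Where diffusion is weak, it responds to the mean of $\alpha^{-1}(G)$ and rises. The diffusivity is $|\nabla u|^{m-2}$, so the slope of $u$ decides between the two regimes, and (DNP) behaves like an eikonal equation $|\nabla u|=g(x,t)$. We let $g$ vanish on a moving set. On this set the values of $u$ can be prescribed, and they are transported without any damping (Theorem \ref{Th3}). It then remains to make the set carry a rotation of the circle.

The last step needs a function which takes a continuum of values on its critical set, as in Whitney's example \cite{W}. Such examples play the same role in the theory of the Mather quotient \cite{FFR}, \cite{Mat}. Our barriers are perturbed test functions in the sense of Evans \cite{E}. The proof of Theorem \ref{Th1} adapts standard methods for viscosity solutions \cite{CIL}, \cite{IL}, \cite{OS}, the Dafermos--Slemrod theory of limit sets of contractions \cite{DS}, and Matano's lap number \cite{Ma}.

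Section 2 contains the notation and the statements, and Section 3 the proofs. In Section 4 we show that quasi-periodic behavior persists on an open set of initial data. The solvability of the Cauchy problem is recalled in the Appendix.

\section{Main Results}

\subsection{Preliminary}

We write $\alpha(s)=|s|^{p-2}s$ and $q=1/(p-1)$, so that $\alpha^{-1}(s)=|s|^{q-1}s$. Put $m'=m/(m-1)$, $p'=p/(p-1)$, $R=\operatorname{diam}\Omega$ and $\T=\R/\Z$. The supremum norm is denoted by $\|\cdot\|$ and the $L^s(\Omega)$ norm by $|\cdot|_s$. For $\xi\ne0$ let
\[
A(\xi)=|\xi|^{m-2}\Big(I+(m-2)\frac{\xi\otimes\xi}{|\xi|^2}\Big).
\]
Then $\Delta_m v=\tr(A(\nabla v)D^2v)$ wherever $\nabla v\neq0$, and the eigenvalues of $A(\xi)$ are comparable to $|\xi|^{m-2}$. We abbreviate $\cE v=\alpha(v_t)-\Delta_m v$.

Let $C_0$ be the space of continuous functions on $\overline\Omega$ which vanish on $\partial\Omega$, and let $\cY=C_0\cap W^{1,m}_0(\Omega)$. Define $\phi$ on $L^p(\Omega)$ by $\phi(v)=\frac1m|\nabla v|_m^m$ if $v\in W_0^{1,m}(\Omega)$ and $\phi(v)=+\infty$ otherwise.

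A {\it solution} of (DNP) on $I=[t_0,\infty)$ or $I=\R$ is a function
\[
u\in W^{1,p}_{\rm loc}(I;L^p(\Omega))\cap L^\infty_{\rm loc}(I;W^{1,m}_0(\Omega))
\]
such that $\cE u=f$ in $\mathcal D'(\Omega)$ for a.e.\ $t$. This is the class used in \cite{KOU}. For a.e.\ $t$ we have $-\Delta_m u(t)=\partial\phi(u(t))\in L^{p'}(\Omega)$, and the equation can be tested with any element of $W_0^{1,m}(\Omega)\cap L^p(\Omega)$. We shall use the following two known facts.

\begin{proposition}[{\cite[Lemma 4.1]{C}}]\label{chain}
Let $u\in W^{1,p}(t_1,t_2;L^p(\Omega))$ and $\xi\in L^{p'}(t_1,t_2;L^{p'}(\Omega))$ satisfy $\xi(t)\in\partial\phi(u(t))$ for a.e.\ $t$. Then $\phi(u(\cdot))$ is absolutely continuous and $\frac{d}{dt}\phi(u)=\int_\Omega\xi u_t\,dx$.
\end{proposition}

\begin{proposition}[{\cite[Theorem 3.2]{CIL}}]\label{sums}
Let $u$ and $-v$ be upper semi-continuous and let $\Theta$ be of class $C^2$. Suppose that $u(z)-v(z')-\Theta(z,z')$ has a local maximum at $(\hat z,\hat z')$. Then for each $\ep>0$ there are symmetric matrices $B,B'$ such that $(D_z\Theta,B)$ is in the closure of the second order superjet of $u$ at $\hat z$, $(-D_{z'}\Theta,B')$ is in the closure of the second order subjet of $v$ at $\hat z'$, and
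\[
\operatorname{diag}(B,-B')\le D^2\Theta+\ep(D^2\Theta)^2 .
\]
All derivatives of $\Theta$ are taken at $(\hat z,\hat z')$.
\end{proposition}

A continuous function $U:\R\to C_0$ is {\it almost periodic} if for each $\ep>0$ the set of $\tau$ with $\sup_t\|U(t+\tau)-U(t)\|\le\ep$ is relatively dense. A real number $\lambda$ is a {\it frequency} of $U$ if
\[
\lim_{S\to\infty}\frac1S\int_0^S e^{-2\pi i\lambda t}U(t)\,dt\ne0 .
\]
The frequencies form a countable set, and $U$ is a uniform limit of trigonometric polynomials with these frequencies \cite[Chapter 2]{LZ}. The {\it frequency module} $\cM(U)$ is the additive group generated by $1/T$ and the frequencies of $U$. For instance, $\cM(U)=(kT)^{-1}\Z$ means that $kT$ is the least multiple of $T$ which is a period of $U$. Such a $U$ is a {\it subharmonic} of order $k$.

\subsection{Assumptions}

We impose the following conditions on the force.
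\begin{itemize}
\item[(A.1)] $f$ is continuous on $\overline\Omega\times\R$ and $T$-periodic in $t$.
\item[(A.2)] If $p<2$, then $|f(x,t)-f(x,s)|\le C|t-s|^{2-p}$.
\end{itemize}
Condition (A.2) is void for $p\ge2$. No relation between $p$ and $m$ is required.

In the construction of examples we use an exponent $\kappa$ and a set $\cX$ of curves with the following properties.
\begin{itemize}
\item[(B.1)] $\kappa>m'$ and $(\kappa-1)(m-p)\le1$.
\item[(B.2)] $\cX$ is a set of curves $X:\R\to\overline\Omega$ which is bounded in $C^3$, is invariant under $X\mapsto X(\cdot\pm T)$, and contains all constant curves with value in $\partial\Omega$.
\end{itemize}
Condition (B.1) holds for every $\kappa$ slightly larger than $m'$. It says that
\begin{equation}\label{nusigma}
\nu:=\kappa(m-1)-m>0,\qquad \sigma:=\kappa-q\nu\ge1 .
\end{equation}

\subsection{Statements of Main Results}

The first result limits the possible large-time behavior.

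\begin{theorem}\label{Th1}
Assume {\rm (A.1)} and {\rm (A.2)}, and let $u_0\in\cY$. Then {\rm (DNP)} has exactly one solution $u$ on $[0,\infty)$ with $u(0)=u_0$. It is continuous, and there is an almost periodic solution $U$ on $\R$ such that
\[
\|u(t)-U(t)\|\to0\quad\text{as }t\to\infty .
\]
If $d=1$, then $U$ is $T$-periodic. If $p=2$ or $m=2$, then $U$ is $T$-periodic and independent of $u_0$.
\end{theorem}

The main result of the paper is the following converse.

\begin{theorem}\label{Th2}
Let $p\ne2$ and $m\ne2$.
\begin{itemize}
\item[\rm i)] For every $d\ge1$ there is a H\"older continuous $T$-periodic force for which the set of $T$-periodic solutions of {\rm (DNP)} contains a homeomorphic copy of $[0,1]^\N$.
\item[\rm ii)] Let $\cM$ be a countable subgroup of $\R$ containing $1/T$. Assume that
\[
d>\frac{m}{m-1},\qquad\text{or that}\qquad d\ge2\ \text{ and }\ T\cM\subset\Q .
\]
Then there is a H\"older continuous $T$-periodic force for which every subgroup of $\cM$ containing $1/T$ is the frequency module of an almost periodic solution of {\rm (DNP)}.
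\item[\rm iii)] If $p=m$ and $k\in\N$, the force can be taken of class $C^k$ in {\rm i)}, and also in {\rm ii)} provided that $T\cM\subset\Q$ or $d>m'(1+k/(m-1))$.
\end{itemize}
The forces and the solutions vanish outside a compact subset of $\Omega$.
\end{theorem}

Theorem \ref{Th2} is derived from the next result, which allows us to prescribe the values of a solution along moving points. For $h:\cX\to\R$ we put $h^T(X)=h(X(\cdot-T))$.

\begin{theorem}\label{Th3}
Let $p\neq2$ and $m\neq2$, and assume {\rm (B.1)} and {\rm (B.2)}. Then there are a constant $c_0>0$ and a $T$-periodic force $f$, which vanishes on the graphs of the curves and is of class $C^\gamma$ for all $\gamma<\nu/\sigma$, with the following property. Let $h:\cX\to\R$ vanish on the constant curves in $\partial\Omega$ and satisfy
\begin{equation}\label{adm}
|h(X)-h(X')|\le c_0|X(t)-X'(t)|^\kappa\qquad\forall X,X'\in\cX,\ \forall t\in\R .
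\end{equation}
Then {\rm (DNP)} has a bounded and uniformly continuous solution $U_h$ on $\R$ such that
\[
U_h(X(t),t)=h(X)\qquad\forall X\in\cX,\ \forall t\in\R .
\]
Moreover, for all such $h,h'$ and all $t$,
\begin{equation}\label{equiv}
U_h(t+T)=U_{h^T}(t),\qquad \|U_h(t)-U_{h'}(t)\|=\sup_{\cX}|h-h'| .
\end{equation}
\end{theorem}

\begin{remark}
i) Let $p>2$ and $m>2$. Then Theorems \ref{Th1} and \ref{Th2} match exactly. As $f$ ranges over the continuous $T$-periodic forces, the only frequency module of a limit solution is $T^{-1}\Z$ if $d=1$. If $d\ge2$, the frequency modules are precisely the countable subgroups of $\R$ containing $1/T$. The latter statement also holds for $p>2$, $m<2$ and $d>m'$.

ii) Both assertions of the Baillon--Haraux theorem fail. Theorem \ref{Th2} ii) rules out convergence to a $T$-periodic solution. Moreover, two solutions whose difference is independent of $t$ have the same $m$-Laplacian and hence coincide. So the periodic solutions in Theorem \ref{Th2} i) do not differ by constant vectors.

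iii) Two points are left open. We do not know whether irrational frequencies occur when $2\le d\le m'$, which is possible only for $m<2$. Also, for $p<2$ we verify (A.2) for the force of Theorem \ref{Th3} only when $\nu/\sigma>2-p$. The proof shows, however, that for every $p\neq2$ the solution $U_h$ is the only solution on $[t_0,\infty)$ with initial value $U_h(t_0)$.
\end{remark}

\section{Proofs of Main Results}

\subsection{Scheme of Proofs}

The argument is divided into four steps.
\begin{itemize}
\item[\bf Step 1] We show that solutions satisfy the equation in the viscosity sense. This gives a comparison principle and estimates which are uniform in time.
\item[\bf Step 2] We prove Theorem \ref{Th1} by studying the period map, which is nonexpansive in the supremum norm.
\item[\bf Step 3] We construct the force of Theorem \ref{Th3}, together with an upper and a lower barrier for each curve.
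\item[\bf Step 4] We construct curves which carry a given rotation and prove Theorem \ref{Th2}.
\end{itemize}

\subsection{Step 1 (Comparison Principle and Compactness)}

In this step we assume only (A.1). For $u_0\in\cY$, a solution on $[t_0,\infty)$ with $u(t_0)=u_0$ exists by Lemma \ref{exist} in the Appendix. The equation is invariant under $(u,f)\mapsto(-u,-f)$, so each one-sided statement below has a symmetric counterpart, which we use without comment.

\begin{lemma}\label{sep}
Let $u$ be a solution on $[t_0,\infty)$, let $D\subset\Omega$ be open, and let $t_0\le t_1<t_2$. Suppose that $\Psi\in C^1(\overline D)$, $\zeta\in C^1([t_1,t_2])$ and $\lambda\in\R$ satisfy
\[
-\Delta_m\Psi\ge\lambda\ \text{ in }\mathcal D'(D),\qquad f-\alpha(\zeta')\le\lambda\ \text{ in }D\times(t_1,t_2).
\]
If $u(t_1)\le\Psi+\zeta(t_1)$ in $D$ and $(u(t)-\Psi-\zeta(t))_+\in W^{1,m}_0(D)$ for a.e.\ $t$, then $u(t)\le\Psi+\zeta(t)$ in $D$ for all $t\in[t_1,t_2]$.
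\end{lemma}

\begin{proof}
Put $y=u-\zeta$, $\xi=-\Delta_m y-\lambda$ and $J(v)=\int_D(\frac1m|\nabla v|^m-\lambda v)\,dx$. Since $\xi\le\alpha(\zeta')-\alpha(u_t)$, we have
\begin{equation}\label{sign}
\xi_+\,(y_t)_+=0\quad\text{a.e.\ in }D\times(t_1,t_2).
\end{equation}
By averaging over translates of uniform grids, we find a sequence of partitions $t_1=s_0<s_1<\dots<s_N<t_2$ with mesh and $t_2-s_N$ tending to $0$, such that the equation and the lateral condition hold at $s_1,\dots,s_N$ and
\[
\sum_{n=1}^N\int_{s_{n-1}}^{s_n}\int_D|\xi(s_n)-\xi(t)|^{p'}\,dx\,dt\to0 .
\]
Define $v_0=\Psi$ and $v_n=\max\{v_{n-1},y(s_n)\}$. The increment $v_n-v_{n-1}$ lies between $0$ and $(y(s_n)-\Psi)_+$, so it belongs to $W^{1,m}_0(D)\cap L^p(D)$. Since $v_{n-1}\ge y(s_{n-1})$, it is also at most $\int_{s_{n-1}}^{s_n}(y_t)_+dt$. On the set where the increment is positive we have $v_n=y(s_n)$. Hence convexity gives
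\[
J(v_n)-J(v_{n-1})\le\int_D\xi(s_n)(v_n-v_{n-1})\,dx
\le\int_{s_{n-1}}^{s_n}\int_D\xi(s_n)_+(y_t)_+\,dx\,dt .
\]
Summing over $n$ and using \eqref{sign}, we get $\limsup J(v_N)\le J(\Psi)$. On the other hand, $v_N\ge\Psi$ and $-\Delta_m\Psi\ge\lambda$, so
\[
J(v_N)-J(\Psi)\ge\int_D\Big(\frac{|\nabla v_N|^m-|\nabla\Psi|^m}{m}-|\nabla\Psi|^{m-2}\nabla\Psi\cdot\nabla(v_N-\Psi)\Big)dx .
\]
Strict convexity and Poincar\'e's inequality yield $v_N\to\Psi$ in $L^1(D)$. Since $y(s_n)\le v_N$ for all $n$ and $y$ is continuous with values in $L^p(D)$, the lemma follows.
\end{proof}

Let $u^*$ and $u_*$ denote the essential upper and lower semi-continuous envelopes of $u$ on $\overline\Omega\times[t_0,\infty)$. Thus $u^*(x,t)$ is the limit of the essential suprema of $u$ over shrinking neighborhoods of $(x,t)$.

\begin{lemma}\label{visc}
Let $u$ be a solution on $[t_0,\infty)$ with $u(t_0)=u_0\in\cY$.
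\begin{itemize}
\item[\rm (a)] If $|u_0|\le\delta+L_0\dist(\cdot,\partial\Omega)$, then $|u|\le\delta+L_1\dist(\cdot,\partial\Omega)$, where $L_1$ depends only on $L_0$, $\|f\|$, $m$ and $\Omega$.
\item[\rm (b)] $u^*=u_*=0$ on $\partial\Omega\times[t_0,\infty)$, and $u^*=u_*=u_0$ for $t=t_0$.
\item[\rm (c)] Let $u^*-\varphi$ have a local maximum at $\hat z=(\hat x,\hat t)\in\Omega\times(t_0,\infty)$. If $\varphi\in C^2$ and $\nabla\varphi(\hat z)\ne0$, then $\cE\varphi(\hat z)\le f(\hat z)$. If $\varphi=L|x-\hat x|^k+\zeta(t)$ with $L\ge0$, $k>m'$ and $\zeta\in C^1$, then $\alpha(\zeta'(\hat t))\le f(\hat z)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $B_{R_0}(y)$ be an exterior ball touching $\partial\Omega$ at $x_0$, with $R_0$ independent of $x_0$. Put $\Psi=\delta+L(R_0^{-k}-|x-y|^{-k})$, where $(m-1)(k+1)>d-1$. For large $L$ we have $\Psi\ge u_0$ and $-\Delta_m\Psi\ge\|f\|$ in $\Omega$. Lemma \ref{sep} with $\zeta=0$ gives $u\le\Psi\le\delta+L_1|x-x_0|$.

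(b) The first assertion follows from (a), since $\delta>0$ is arbitrary. For $k>m'$,
\begin{equation}\label{power}
\Delta_m|x|^k=\mathrm{const}\cdot|x|^{k(m-1)-m}
\end{equation}
is continuous and vanishes at the origin. So we can apply Lemma \ref{sep} with $\Psi=u_0(x_0)+\delta+L|x-x_0|^k\ge u_0$ and $\zeta=C(t-t_0)$ for large $C$. This gives $u^*(x_0,t_0)\le u_0(x_0)+\delta$.

(c) Suppose that the asserted inequality fails. In the first case put
\[
\Psi=\varphi(x,\hat t)+\delta|x-\hat x|^2,\qquad \tilde\zeta=\varphi_t(\hat z)(t-\hat t)+C(t-\hat t)^2,
\]
with $\delta$ small and then $C$ large. In the second case put $\Psi=(L+1)|x-\hat x|^k$ and $\tilde\zeta=\zeta+(t-\hat t)^2$. After adding a constant to $\Psi$, the function $u^*-\Psi-\tilde\zeta$ has a strict local maximum equal to $0$ at $\hat z$. On a small cylinder around $\hat z$, the functions $\Psi$ and $\tilde\zeta$ satisfy the differential inequalities of Lemma \ref{sep} for some $\lambda$; in the second case we use \eqref{power}. Near the boundary of the cylinder we have $u^*\le\Psi+\tilde\zeta-\ep$ for some $\ep>0$. By Lemma \ref{sep}, $u\le\Psi+\tilde\zeta-\ep$ a.e.\ in the cylinder. This contradicts the definition of $u^*(\hat z)$.
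\end{proof}

By continuity, the first inequality in (c) extends to the closure of the superjets with nonzero spatial gradient.

\begin{lemma}\label{comp}
Let $u,v$ be solutions on $[t_0,\infty)$ with initial values in $\cY$, and let $O\subset\Omega\times(t_0,S)$ be open. Assume that {\rm (A.2)} holds locally in $O$. Then
\[
\sup_O\,(u^*-v_*)\le\sup_{\partial O\cap\{t<S\}}(u^*-v_*).
\]
\end{lemma}

\begin{proof}
Suppose not, and let $\eta(t)=\eta_0/(S-t)$ with small $\eta_0>0$. Then the maximum points of $u^*-v_*-\eta$ on $\overline O\cap\{t<S\}$ form a compact subset of $O$. Fix $k>\max\{m',2\}$, and let $(x,t,y,s)\in\overline O\times\overline O$ maximize
\[
u^*(x,t)-v_*(y,s)-\eta(t)-\frac{|x-y|^k}{\delta}-\frac{(t-s)^2}{2\ep}.
\]
Since $|x-y|^k\le C\delta$, we can choose $\delta=\delta(\ep)\le\ep$ so that $|f(x,s)-f(y,s)|\le\ep$. As $\ep\to0$, both points approach the above compact set and $(t-s)^2/\ep\to0$ (see \cite[Proposition 3.7]{CIL}). Put $b=(t-s)/\ep$ and $a=b+\eta'(t)$. We claim that
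\begin{equation}\label{ab}
\alpha(a)-\alpha(b)\le f(x,t)-f(y,s).
\end{equation}
If $x=y$, this follows from the second part of Lemma \ref{visc} (c), applied to $u^*$ and to $v_*$. If $x\ne y$, we apply Proposition \ref{sums} and denote the spatial blocks of the matrices again by $B,B'$. They satisfy $B\le B'$, and with the common spatial gradient $\xi\ne0$ we have
\begin{equation}\label{jets}
\alpha(a)-\alpha(b)-f(x,t)+f(y,s)\le\tr\big(A(\xi)(B-B')\big).
\end{equation}
Hence \eqref{ab} holds in both cases.

Now $a-b$ is bounded below by a positive constant. If $p\ge2$, the same is true of the left side of \eqref{ab}, while the right side tends to $0$. If $p<2$, the left side is at least $c(1+|b|)^{p-2}$ with $c>0$. Hence
\[
c\le(1+|b|)^{2-p}\big(C|t-s|^{2-p}+\ep\big).
\]
The right side tends to $0$, because $|b||t-s|\to0$ and $|b|\le\ep^{-1/2}$. In either case we have a contradiction.
\end{proof}

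\begin{lemma}\label{unif}
Let $u$ be a continuous solution on $[t_0,\infty)$ with $u(t_0)=u_0\in\cY$.
\begin{itemize}
\item[\rm (a)] If $|u_0(x)-u_0(y)|\le\delta+L_0|x-y|$ on $\overline\Omega$, then $|u(x,t)-u(y,t)|\le\delta+L|x-y|$ for all $t$, where $L$ depends only on $L_0$, $\|f\|$, $m$ and $\Omega$.
\item[\rm (b)] $\phi(u(t))+\int_t^{t+1}|u_t|_p^p\,ds$ is bounded on $[t_0,\infty)$.
\end{itemize}
In particular $u$ is bounded and uniformly continuous, with bounds that depend on $u_0$ only through $\phi(u_0)$ and its modulus of continuity.
\end{lemma}

\begin{proof}
(a) We use the Ishii--Lions method \cite{IL}. Let $\varrho(s)=s-s^2/(4R)$, so that $\frac12\le\varrho'\le1$ on $[0,R]$. Let $\eta$ be as in the previous proof, and let $L\ge2\max\{L_0,L_1\}$. Suppose that
\[
u(x,t)-u(y,t)-\delta-L\varrho(|x-y|)-\eta(t)
\]
has a positive maximum. At every maximum point we have $x\ne y$, $t>t_0$ and, by Lemma \ref{visc} (a), $x,y\in\Omega$. The same holds after we replace $u(y,t)$ by $u(y,s)$ and subtract $(t-s)^2/(2\ep)$ with small $\ep$.

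Proposition \ref{sums} now gives \eqref{jets} with $a\ge b$ and $L/2\le|\xi|\le L$. We test the matrix inequality in the spatial directions $(e',e')$ for arbitrary $e'$, and $(e,-e)$ for $e=(x-y)/|x-y|$. This gives $B\le B'$ and $(B-B')e\cdot e\le-L/R$. Therefore $-2\|f\|\le-cL^{m-1}$ with $c=c(m,R)>0$, which is false for large $L$. It remains to let $\eta_0\to0$.

(b) The solution is bounded by Lemma \ref{visc} (a). Testing the equation by $u_t$ and by $u$, and using Proposition \ref{chain}, we get
\[
\frac{d}{dt}\phi(u)\le C-\frac12|u_t|_p^p,\qquad \phi(u)\le C\big(1+|u_t|_p^{p-1}\big).
\]
Thus $\frac{d}{dt}\phi(u)\le C-c\,\phi(u)^{p'}$, and (b) follows. Finally, (b) gives $|u(t)-u(s)|_p\le C|t-s|^{1/p'}$ for $|t-s|\le1$. Together with (a), this implies uniform continuity.
\end{proof}

\subsection{Step 2 (Proof of Theorem \ref{Th1})}

Apply Lemma \ref{comp} with $O=\Omega\times(t_0,S)$ and use Lemma \ref{visc} (b). Taking $v=u$, we see that solutions with data in $\cY$ are continuous. For two such solutions we then find that
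\begin{equation}\label{contr}
t\mapsto\max_{\overline\Omega}\,(u(t)-v(t))\quad\text{is non-increasing}.
\end{equation}
Hence the solution is unique, and the period map $P:\cY\to\cY$, $u(0)\mapsto u(T)$, is nonexpansive for $\|\cdot\|$.

\medskip
\noindent{\it Almost periodicity.}
Let $K$ be the set of limit points of $(P^nu_0)$ in $C_0$. By Lemma \ref{unif}, $K$ is a nonempty compact subset of $\cY$ and $PK=K$. A nonexpansive surjection of a compact metric space is an isometry. So each $v\in K$ determines a solution $U$ on $\R$ with $U(nT)=P^nv$ for all $n\in\Z$.

Given $\ep>0$, the orbit of $v$ has a finite $\ep$-net consisting of points of the orbit. Since $P$ is an isometry on $K$, the set of $n\in\Z$ with $\|P^nv-v\|\le\ep$ is relatively dense. For these $n$, \eqref{contr} gives $\|U(t+nT)-U(t)\|\le\ep$ for all $t$. Thus $U$ is almost periodic.

To choose $v$, let $P^{n_j}u_0\to y\in K$ with $n_j\to\infty$, and take $v_j\in K$ with $P^{n_j}v_j=y$. We may assume that $v_j\to v$. Then $\|P^{n_j}v-y\|\le\|v-v_j\|\to0$, and so $\|u(n_jT)-U(n_jT)\|\to0$. By \eqref{contr}, $\|u(t)-U(t)\|\to0$.

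\medskip
\noindent{\it The case $d=1$.}
For $n\in\N$, the function $\max_x(U(x,t+nT)-U(x,t))$ is non-increasing and almost periodic. Hence it is a constant $D_n\ge0$. Clearly $D_{2n}\le2D_n$, and we claim that equality holds.

Suppose not, and fix $c$ with $D_{2n}/2<c<D_n$. Put
\[
w_0(x,t)=U(x,t+nT)-U(x,t),\qquad w_1(x,t)=w_0(x,t+nT),
\]
and $Z_i(t)=\{x:w_i(x,t)>c\}$. These sets are nonempty. Since $w_0+w_1\le D_{2n}<2c$ and $U$ is uniformly continuous, $\dist(Z_0(t),Z_1(t))\ge\delta$ for some $\delta>0$ and all $t$. We say that an alternating word $i_1\dots i_k$ in the letters $0,1$ {\it occurs at time $t$} if there are points $x_1<\dots<x_k$ with $x_j\in Z_{i_j}(t)$.

Let $t_1<t_2$. By Lemma \ref{comp}, every component of $\{w_i>c\}$ in $\Omega\times(t_1,t_2)$ has a boundary point on the line $t=t_1$ at which $w_i>c$. So each point of $Z_i(t_2)$ is joined to $Z_i(t_1)$ by a path in $\{w_i>c\}$ across this rectangle. Paths with different letters are disjoint, and therefore their endpoints keep their order. Thus a word which occurs at $t_2$ also occurs at $t_1$. Conversely, a word which occurs at $t_1$ occurs at arbitrarily large times by almost periodicity, and hence at $t_2$. So the set of occurring words does not depend on $t$.

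There is a unique longest occurring word, and its first letter is the letter of the set which begins further to the left. Put $\ell(t)=\inf Z_0(t)$, so that $\inf Z_1(t)=\ell(t+nT)$. It follows that $\ell(t+nT)-\ell(t)$ has a fixed sign and modulus at least $\delta$. This is impossible, because $\ell$ is bounded. The claim is proved.

Consequently $D_{2^k}=2^kD_1$ for all $k$. Since $U$ is bounded, $D_1=0$. Then $n\mapsto U(x,t+nT)$ is non-increasing and almost periodic, so it is constant.

\medskip
\noindent{\it The case $p=2$ or $m=2$.}
Let $w=u-v$ be the difference of two solutions with data in $\cY$. If $p=2$, we test the difference of the equations by $w$. If $m=2$, we test it by $w_t$. We find that, respectively,
\[
\int_\Omega\big(|\nabla u|^{m-2}\nabla u-|\nabla v|^{m-2}\nabla v\big)\cdot\nabla w\,dx
\quad\text{or}\quad
\int_\Omega(\alpha(u_t)-\alpha(v_t))\,w_t\,dx
\]
is integrable over $(0,\infty)$. By Lemma \ref{unif} (b), there are $t_j\to\infty$ along which this quantity tends to $0$ while $|u_t|_p$ and $|v_t|_p$ remain bounded. In the first case, strict monotonicity gives $\nabla w(t_j)\to0$ in $L^1$. In the second case it gives $\Delta w(t_j)\to0$ in $L^1$, and we use $|\nabla w|_2^2\le|\Delta w|_1\|w\|$. In both cases $\|w(t_j)\|\to0$ by equicontinuity, and then $\|w(t)\|\to0$ by \eqref{contr}. An almost periodic function which tends to $0$ vanishes identically. So $U$ is independent of $u_0$, and $U=U(\cdot+T)$. \qed

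\subsection{Step 3 (Proof of Theorem \ref{Th3})}

We begin with the profile of the force. A bar denotes the mean of a $1$-periodic function. The next lemma is the only place where $p\ne2$ is used.

\begin{lemma}\label{profile}
There are smooth $1$-periodic functions $G,H$ and a constant $\delta_0>0$ such that $\overline G<0$, $\overline H=0$ and
\begin{equation}\label{GH}
\alpha^{-1}\Big(\sum_{i=1}^3b_iG(\theta_i)\Big)\ge\sum_{i=1}^3b_i^q\big(H(\theta_i)+\delta_0\big)
\qquad\forall b_i\ge0,\ \forall\theta_i\in\R .
\end{equation}
\end{lemma}

\begin{proof}
Let $Q\ge0$ be a $1$-periodic bump function such that $Q$ and $Q^q$ are smooth. If we shrink its support and keep its mean fixed, then $\overline{Q^q}$ tends to $0$ for $q<1$ and to $\infty$ for $q>1$. Put $b=\sum b_i$ and $y=\sum b_iQ(\theta_i)$. If $q<1$, take $\overline Q=2$ and $G=1-Q$. Then
\[
\alpha^{-1}(b-y)\ge b^q-2y^q\ge\sum b_i^q\big(\tfrac13-2Q(\theta_i)^q\big).
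\]
If $q>1$, take $\overline Q=\frac12$ and $G=Q-1$. Distinguishing the cases $y\ge2b$ and $y<2b$, we get
\[
\alpha^{-1}(y-b)\ge2^{-q}y^q-2b^q\ge\sum b_i^q\big(2^{-q}Q(\theta_i)^q-2\cdot3^q\big).
\]
In both cases the function in the last parentheses has positive mean $\delta_0$ when the bump is narrow. We call this function $H+\delta_0$.
\end{proof}

Let $G_2$ and $H_1$ be $1$-periodic functions with $G_2''=G-\overline G$ and $H_1'=H$.

\medskip
\noindent{\it The force.}
We replace $\cX$ by its closure in $C^2_{\rm loc}(\R)$, which is compact. A function $h$ satisfying \eqref{adm} extends continuously to the closure and still satisfies \eqref{adm}. Put
\[
r(x,t)=\min_{X\in\cX}|x-X(t)|\quad\text{for }x\in\overline\Omega,\qquad r(x,t)=0\quad\text{otherwise}.
\]
This function is Lipschitz continuous and $T$-periodic, and $r\le R$. For $j\ge0$ let $r_j=2^{-j}R$, and choose smooth $T$-periodic functions $\chi_j(x,t)\in[0,1]$ such that
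\begin{gather*}
\chi_j=1\ \text{ on }\{r_j/2\le r\le r_j\},\qquad
\operatorname{supp}\chi_j\subset\{r_j/4<r<2r_j\},\\
|D_{x,t}^k\chi_j|+|D_{x,t}^k(\chi_j^q)|\le C_kr_j^{-k}.
\end{gather*}
For example, take $\chi_j=\chi(\tilde r_j/r_j)$, where $\tilde r_j$ is a mollification of $r$ at a small multiple of the scale $r_j$, and $\chi$ is a cutoff with $\chi^q$ smooth. At most three of the $\chi_j$ are nonzero at any point.

We use three parameters $\Lambda>1$, $M>1$ and $\ep\in(0,1)$, which will be fixed in this order. Put $F_j=Mr_j^\nu$ and $\ell_j=\ep r_j$. For small $\ep$ we can choose $\tau_j$ with
\[
\tfrac12M^{1-q}\ep^2r_j^\sigma\le\tau_j\le M^{1-q}\ep^2r_j^\sigma,\qquad T/\tau_j\in\N .
\]
With $\theta_j=x_1/\ell_j+t/\tau_j$, define
\begin{equation}\label{force}
f(x,t)=\sum_{j\ge0}F_j\,\chi_j(x,t)\,G(\theta_j).
\end{equation}
This function is $T$-periodic, smooth on $\{r>0\}$ and zero on $\{r=0\}$. Since $\sigma\ge1$, the $C^k$ norm of the $j$-th term is $O(r_j^{\nu-k\sigma})$. By interpolation, the series converges in $C^\gamma$ for every $\gamma<\nu/\sigma$.

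\medskip
\noindent{\it The barriers.}
Since $m\ne2$, we can define $L_\pm>0$ by $L_\pm^{m-2}=\Lambda^{\pm1}$. For $X\in\cX$ put $\rho=|x-X(t)|$, so that $\rho\ge r$, and let
\[
z^\pm=\pm L_\pm\rho^\kappa,\qquad \mu=A_{11}(\nabla z^+).
\]
Because $(\kappa-1)(m-2)=\nu+2-\kappa$, the eigenvalues of $A(\nabla z^\pm)$ are comparable to $\Lambda^{\pm1}\rho^{\nu+2-\kappa}$. Thus diffusion is strong for $z^+$ and weak for $z^-$. Accordingly we use two different correctors,
\[
g^+=-\frac1\mu\sum_jF_j\ell_j^2\,\chi_j\,G_2(\theta_j),\qquad
g^-=\sum_jF_j^q\tau_j\,\chi_j^q\,H_1(\theta_j),
\]
both equal to $0$ on $\{r=0\}$. We put $w_X^\pm=z^\pm+g^\pm$. Note that
\begin{equation}\label{shift}
w^\pm_X(x,t+T)=w^\pm_{X(\cdot+T)}(x,t).
\end{equation}

\begin{lemma}\label{barrier}
The parameters $\Lambda,M,\ep$ can be fixed so that the following holds for all $X\in\cX$.
\begin{itemize}
\item[\rm (a)] $\frac12L_\pm\rho^\kappa\le\pm w_X^\pm\le2L_\pm\rho^\kappa$. The functions $w_X^\pm$ are jointly continuous in $(X,x,t)$, and Lipschitz continuous in $x\in\overline\Omega$ uniformly in $(X,t)$.
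\item[\rm (b)] At every point where $0<r\le\rho\le8r$, we have $\nabla w_X^\pm\ne0$ and
\[
\cE w_X^+>f>\cE w_X^- .
\]
\end{itemize}
\end{lemma}

\begin{proof}
The positive constants $c,C$ below are independent of $\Lambda,M,\ep$, while $C_\Lambda$ may depend on $\Lambda$. We write $o(1)$ for a quantity which tends to $0$ as $\ep\to0$ for fixed $\Lambda$ and $M$, uniformly in $(X,x,t)$.

(a) On the support of $\chi_j$, the product $F_j\ell_j^2$ is comparable to $M\ep^2r^{\nu+2}$, and $F_j^q\tau_j$ is comparable to $M\ep^2r^\kappa$. Each of the derivatives of $\mu^{-1}$ used below costs a factor $C/\rho$. Since $r\le\rho$, we obtain
\begin{equation}\label{small}
|g^\pm|\le CM\ep^2\rho^\kappa,\qquad|\nabla g^\pm|\le CM\ep\rho^{\kappa-1}.
\end{equation}
Moreover $g^\pm\to0$ uniformly as $r\to0$. This proves (a) for small $\ep$.

(b) Let $0<r\le\rho\le8r$. By \eqref{small}, $\nabla w^\pm=\nabla z^\pm+o(1)r^{\kappa-1}\neq0$. Hence
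\begin{equation}\label{coef}
A(\nabla w^\pm)=A(\nabla z^\pm)+o(1)\,r^{\nu+2-\kappa}.
\end{equation}
By \eqref{nusigma} we have $r^{\kappa-1}\le Cr^{q\nu}$. Since the curves have bounded speed,
\begin{equation}\label{cone}
|\partial_tz^\pm|\le C_\Lambda r^{q\nu},\qquad|D^2z^\pm|\le C_\Lambda r^{\kappa-2},\qquad|\Delta_mz^\pm|\le C_\Lambda r^\nu .
\end{equation}
Note also that $\chi_j=1$ for some $j$ with $r_j\ge r$, and that $|f|\le CMr^\nu$.

We first consider $w^+$. Here $F_j\ell_j^2/(\mu\tau_j)\le C\Lambda^{-1}M^qr^{q\nu}$, and the other terms of $\partial_tg^+$ are $o(1)r^{q\nu}$. Therefore
\[
|\alpha(\partial_tw^+)|\le\big(C\Lambda^{1-p}M+C_\Lambda+o(1)\big)r^\nu .
\]
Next,
\[
D^2g^+=-\frac1\mu\sum_jF_j\chi_j\big(G(\theta_j)-\overline G\big)\,e_1\otimes e_1+o(1)\,r^{\kappa-2}.
\]
By \eqref{coef} and the definition of $\mu$, it follows that
\[
-\Delta_mw^+=-\Delta_mz^++f-\overline G\sum_jF_j\chi_j+o(1)\,r^\nu .
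\]
Since $\overline G<0$, we arrive at
\begin{equation}\label{upper}
\cE w^+-f\ge\big(cM-C\Lambda^{1-p}M-C_\Lambda-o(1)\big)r^\nu .
\end{equation}

We now turn to $w^-$. Here $|D^2g^-|\le CMr^{\kappa-2}$. By \eqref{coef} and \eqref{cone},
\[
|\Delta_mw^-|\le\big(C\Lambda^{-1}M+C_\Lambda+o(1)\big)r^\nu .
\]
Applying \eqref{GH} with $b_j=F_j\chi_j$, we get
\begin{align*}
\partial_tw^-&\le\sum_j(F_j\chi_j)^qH(\theta_j)+\big(C_\Lambda+o(1)\big)r^{q\nu}\\
&\le\alpha^{-1}(f)-\big(\delta_0M^q-C_\Lambda-o(1)\big)r^{q\nu}.
\end{align*}
If $M$ is large in terms of $\Lambda$ and $\ep$ is small, then $\partial_tw^-\le\alpha^{-1}(f)-\frac12\delta_0(Mr^\nu)^q$. The function $\alpha$ is homogeneous and strictly increasing, and $|f|\le CMr^\nu$. Hence $\alpha(\partial_tw^-)\le f-cMr^\nu$, and so
\begin{equation}\label{lower}
f-\cE w^-\ge\big(cM-C\Lambda^{-1}M-C_\Lambda-o(1)\big)r^\nu .
\end{equation}
The right sides of \eqref{upper} and \eqref{lower} are positive if we take first $\Lambda$ large, then $M$ large, and finally $\ep$ small.
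\end{proof}

Put $c_0=2^{-\kappa-2}\min\{L_+,L_-\}$. For $h$ as in Theorem \ref{Th3}, define the continuous functions
\[
\overline u_h=\min_{X\in\cX}\big(h(X)+w_X^+\big),\qquad
\underline u_h=\max_{X\in\cX}\big(h(X)+w_X^-\big).
\]
Lemma \ref{barrier} (a) and \eqref{adm} show that $\underline u_h\le\overline u_h$. Taking the curve $X$ itself in the minimum and in the maximum, we deduce that
\begin{equation}\label{pin}
\underline u_h(X(t),t)=\overline u_h(X(t),t)=h(X).
\end{equation}
In particular $\overline u_h(\cdot,t)\in\cY$, with a Lipschitz constant independent of $t$. We call a solution $u$ on $[t_0,\infty)$ an {\it $h$-solution} if $u(t_0)\in\cY$ and $\underline u_h(t_0)\le u(t_0)\le\overline u_h(t_0)$.

\begin{lemma}\label{trap}
Every $h$-solution $u$ is continuous and satisfies $\underline u_h\le u\le\overline u_h$ for all $t\ge t_0$. If $v$ is an $h'$-solution on the same interval, then $u-v\le\max_{\overline\Omega}(u(t_0)-v(t_0))$.
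\end{lemma}

\begin{proof}
Suppose that $u^*>\overline u_h$ somewhere. By Lemma \ref{visc} (b), for suitable $S$ and $\eta(t)=\eta_0/(S-t)$, the function $u^*-\overline u_h-\eta$ has a positive maximum at a point $(\hat x,\hat t)\in\Omega\times(t_0,S)$. Let $X$ attain the minimum defining $\overline u_h(\hat x,\hat t)$. Then $u^*-w_X^+-\eta$ also has a maximum at this point. Let $X'$ be a curve with $|\hat x-X'(\hat t)|=r$. We have
\[
\tfrac12L_+\rho^\kappa\le h(X')-h(X)+2L_+r^\kappa\le c_0(2\rho)^\kappa+2L_+r^\kappa .
\]
Hence $\rho^\kappa\le8r^\kappa$, and so $\rho\le8r$.

If $r(\hat x,\hat t)>0$, then Lemma \ref{visc} (c) contradicts Lemma \ref{barrier} (b), because $\eta'>0$. If $r(\hat x,\hat t)=0$, then $X(\hat t)=\hat x$ and
\[
w_X^+(x,t)\le C\big(|x-\hat x|^\kappa+|t-\hat t|^\kappa\big),
\]
with equality at $(\hat x,\hat t)$. Since $\kappa>m'$, the second part of Lemma \ref{visc} (c) gives $0<\alpha(\eta'(\hat t))\le f(\hat x,\hat t)=0$. This is again a contradiction. Thus $u^*\le\overline u_h$, and in the same way $u_*\ge\underline u_h$.

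By \eqref{pin}, along each curve $X$ we have
\[
u^*-v_*=h(X)-h'(X)\le\max_{\overline\Omega}\,(u(t_0)-v(t_0)).
\]
The force is smooth on $O=\{r>0,\ t_0<t<S\}$, so Lemma \ref{comp} extends this bound to $O$. Taking $v=u$ shows that $u$ is continuous.
\end{proof}

\begin{proof}[\sc Proof of Theorem \ref{Th3}]
Let $u_n^h$ be the solution on $[-nT,\infty)$ with initial value $\overline u_h(\cdot,-nT)$. Lemma \ref{trap} gives $\underline u_h\le u^h_{n+1}\le u^h_n\le\overline u_h$ for $t\ge-nT$. By Lemma \ref{unif}, these functions are uniformly Lipschitz in $x$ and uniformly equicontinuous. Hence they converge locally uniformly to a bounded and uniformly continuous function $U_h$. It is Lipschitz in $x$ and lies between $\underline u_h$ and $\overline u_h$.

Given $t_0$, let $v$ be the $h$-solution with $v(t_0)=U_h(t_0)$. For $t\ge t_0$,
\[
\|v(t)-u_n^h(t)\|\le\|U_h(t_0)-u_n^h(t_0)\|\to0 .
\]
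So $U_h=v$ on $[t_0,\infty)$, and $U_h$ is a solution on $\R$. By \eqref{pin}, $U_h(X(t),t)=h(X)$.

From \eqref{shift} we get $\overline u_h(\cdot,t+T)=\overline u_{h^T}(\cdot,t)$. Hence $u_n^h(t+T)=u_{n+1}^{h^T}(t)$, which gives the first identity in \eqref{equiv}. Finally, $\|\overline u_h-\overline u_{h'}\|\le\sup|h-h'|$, so Lemma \ref{trap} yields $\|U_h(t)-U_{h'}(t)\|\le\sup|h-h'|$. The reverse inequality follows by evaluating on the curves.
\end{proof}

\subsection{Step 4 (Proof of Theorem \ref{Th2})}

For $\omega\in[0,1)$, let $\T_\omega$ be the closed subgroup of $\T$ generated by $\omega$. We write $|\cdot|_\T$ for the distance to $0$ in $\T$.

\begin{lemma}\label{curves}
Let $d\ge2$, $\omega\in[0,1)$ and $\kappa>1$. If $\omega$ is irrational, assume that $\kappa<d$. Then there are curves $Y_\theta:\R\to\R^d$, $\theta\in\T_\omega$, which form a bounded set in $C^3$, and a constant $c>0$ such that
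\[
Y_\theta(t+1)=Y_{\theta+\omega}(t),\qquad
|Y_\theta(t)-Y_{\theta'}(t)|\ge c\,|\theta-\theta'|_\T^{1/\kappa}\qquad\forall t\in\R .
\]
\end{lemma}

\begin{proof}
If $\omega$ is rational, then $\T_\omega$ is finite and we can take $Y_\theta(t)=e^{2\pi i(\theta+\omega t)}$ in a coordinate plane. Let $\omega$ be irrational. The curves need not depend continuously on $\theta$, and we build them from digit expansions.

Take a large integer $N$ and put $\lambda=N^{-1/\kappa}$. Since $\kappa<d$, we may assume that $2N\lambda^d/(1-\lambda^d)\le\frac12$. Let $e_n$, $n\geq 1$, run cyclically through the standard basis of $\R^d$. For $\theta\in[0,1)$ put
\begin{gather*}
D_n=\lfloor N^n\theta\rfloor,\qquad D_n'=\lfloor N^n(\theta+\omega)\rfloor,\qquad
\epsilon_n=D_n'-D_n-\lfloor N^n\omega\rfloor\in\{0,1\},\\
a_n=D_n-ND_{n-1},\qquad a_n'=D_n'-ND_{n-1}' .
\end{gather*}
Thus $a_n$ and $a_n'$ are the digits of $\theta$ and of $\theta+\omega$ modulo $1$. For a sequence $b=(b_n)$ of functions of $\theta$ with values in $[-1,2N-1]$, put
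\[
\Gamma[b](\theta)=\sum_{n\ge1}\lambda^nb_n(\theta)\,e_n .
\]
All these vectors have length at most some $B\ge1$.

Fix $\theta<\theta'$, and let $\delta$ denote the increment of a function from $\theta$ to $\theta'$. Suppose that for some $n\ge1$,
\begin{equation}\label{good}
\theta'-\theta<N^{1-n},\qquad\delta b_n\ge1,\qquad\delta b_k\ge0\ \text{ for all }k<n .
\end{equation}
Only the indices congruent to $n$ modulo $d$ contribute to the direction $e_n$. Hence
\begin{equation}\label{apart}
\delta\Gamma[b]\cdot e_n\ge\lambda^n-\frac{2N\lambda^{n+d}}{1-\lambda^d}\ge\frac{\lambda^n}2\ge\frac\lambda2\,(\theta'-\theta)^{1/\kappa}.
\end{equation}
For $b=a$, condition \eqref{good} holds with the least $n$ such that $\delta D_n\ne0$.

Let $I_0=[0,1-\omega)$ and $I_1=[1-\omega,1)$. On each of these intervals $D_0$ and $D_0'$ are constant. We deform $b$ linearly in three stages,
\begin{equation}\label{stages}
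a\ \longrightarrow\ 2a+\epsilon\ \longrightarrow\ 2a'-\epsilon\ \longrightarrow\ a' .
\end{equation}
We claim that \eqref{good} holds throughout for $\theta<\theta'$ in the same interval $I_i$.
\begin{itemize}
\item In the first stage $b=a+s(a+\epsilon)$ with $0\le s\le1$. Take the least $n$ with $\delta D_n\neq0$. For $k\le n$ we have $\delta b_k=\delta D_k+s\,\delta D_k'$.
\item In the second stage take the least $n$ with $\delta D_n+\delta D_n'\ne0$. For $k\le n$ we have $\delta b_k=\delta D_k+\delta D_k'$.
\item In the third stage $b=a'+s(a'-\epsilon)$ with $0\le s\le1$. Take the least $n$ with $\delta D_n'\ne0$. For $k\le n$ we have $\delta b_k=\delta D_k'+s\,\delta D_k$.
\end{itemize}
Since $D_k$ and $D_k'$ are non-decreasing and integer-valued, the claim follows.

For $0\le t\le1$ we now put $Y_\theta=\Gamma[b](\theta)$ for $\theta\in I_0$, and $Y_\theta=\Gamma[b](\theta)+v$ for $\theta\in I_1$. Starting from $b=a$ and $v=0$, we perform the following moves one after another.
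\begin{enumerate}
\item Move $v$ linearly from $0$ to $3Be_1$. For $\theta\in I_0$ and $\theta'\in I_1$ this does not decrease any coordinate of $Y_{\theta'}-Y_\theta$, so \eqref{apart} is preserved.
\item Carry out \eqref{stages}. The two parts stay at distance at least $B$.
\item Move $v$ along a half circle from $3Be_1$ to $-3Be_1$. The distance between the parts is again at least $B$.
\item Move $v$ linearly to $0$. At this stage $\Gamma[a'](\theta)=\Gamma[a](\{\theta+\omega\})$, where the braces denote the fractional part. The rotation puts $I_1$ before $I_0$, so the argument of the first move applies to the rotated points.
\end{enumerate}
Hence the required lower bound holds during all the moves, and $Y_\theta(1)=Y_{\theta+\omega}(0)$. We parametrize each move and each stage smoothly, with the parameter constant near its endpoints. Then the relation $Y_\theta(t+1)=Y_{\theta+\omega}(t)$ extends the curves smoothly to $\R$, with uniform bounds on all derivatives.
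\end{proof}

\begin{proof}[\sc Proof of Theorem \ref{Th2}]
Choose open balls $B_k$, $k\in\N$, with centers $x_k$ and radii $\varrho_k\to0$, such that the doubled balls $2B_k$ are disjoint and lie in a compact subset of $\Omega$. In what follows, $\cX$ contains the constant curves at all points of $\overline\Omega\setminus\bigcup_k2B_k$, and $h$ vanishes on these curves. This gives the assertion on supports.

i) Add to $\cX$ the constant curves $x_k$, and apply Theorem \ref{Th3} with any $\kappa$ satisfying (B.1). For $s\in[0,1]^\N$ put $h_s(x_k)=c_0\varrho_k^\kappa s_k$. Then \eqref{adm} holds and $h_s^T=h_s$. By \eqref{equiv}, $s\mapsto U_{h_s}$ is a continuous injection into the set of $T$-periodic solutions.

ii) Choose $\kappa$ satisfying (B.1), with $\kappa<d$ if $T\cM\not\subset\Q$. This is possible because $d>m'$ in that case. Let $\omega=(\omega_k)_{k\in\N}$ list all elements of $T\cM\cap[0,1)$, possibly with repetitions. Let $Y_{k,\theta}$ be the curves given by Lemma \ref{curves} for $\omega_k$. We add to $\cX$ the curves
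\[
X_{k,\theta}(t)=x_k+\ep_kY_{k,\theta}(t/T),\qquad k\in\N,\ \theta\in\T_{\omega_k},
\]
where $\ep_k>0$ is so small that they stay in $B_k$ and their first three derivatives are bounded by $1$. Then (B.2) holds. Let $f$ and $c_0$ be given by Theorem \ref{Th3}.

Let $\cM'$ be a subgroup of $\cM$ containing $1/T$. For $\vartheta\in\T^\N$ put
\[
h_\vartheta(X_{k,\theta})=\beta_k\cos2\pi(\theta-\vartheta_k).
\]
Here $\beta_k=0$ if $\omega_k\notin T\cM'$, and otherwise $\beta_k$ is a small positive number with $\beta_k\le c_0\varrho_k^\kappa$. For two curves in the same ball, \eqref{adm} follows from Lemma \ref{curves} if $\beta_k$ is small enough. For all other pairs it follows from $\beta_k\le c_0\varrho_k^\kappa$. The map $\vartheta\mapsto h_\vartheta$ is continuous in the supremum norm, and $h_\vartheta^T=h_{\vartheta+\omega}$. By \eqref{equiv},
\[
\widehat U(s,\vartheta)=U_{h_{\vartheta-s\omega}}(sT)
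\]
is continuous and $1$-periodic in $s$. So it is a continuous function on $\T\times\T^\N$, and it depends only on $s$ and on those $\vartheta_k$ with $\omega_k\in T\cM'$. The solution $U=U_{h_0}$ satisfies
\begin{equation}\label{hull}
U(t)=\widehat U(t/T,\ \omega t/T).
\end{equation}
Approximating $\widehat U$ uniformly by trigonometric polynomials, we see that $U$ is almost periodic and $\cM(U)\subset\cM'$.

Conversely, let $\omega_k\in T\cM'$. Then
\[
U(X_{k,0}(0),nT)=h_{n\omega}(X_{k,0})=\beta_k\cos2\pi n\omega_k\qquad\forall n\in\Z .
\]
So the sequence $e^{-2\pi in\omega_k}U(nT)$ has nonzero mean. Since $U$ is a uniform limit of trigonometric polynomials with its own frequencies, it has a frequency $\lambda$ with $\lambda T\equiv\omega_k$ modulo $1$. Hence $\cM(U)=\cM'$.

iii) If $p=m$, then (B.1) holds for all $\kappa>m'$, and $\sigma=m'$. The inequality $\nu/\sigma>k$ is equivalent to $\kappa>m'(1+k/(m-1))$. In the stated cases such a $\kappa$ can be used above.
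\end{proof}

\section{Stability of Quasi-Periodic Solutions}

Under (A.1) and (A.2), all solutions with data in $\cY$ are Lyapunov stable by \eqref{contr}. Consequently the behavior found in Theorem \ref{Th2} is not confined to exceptional initial data. This contrasts with the generic convergence to cycles proved in \cite{PT} for smooth strongly monotone systems.

\begin{theorem}\label{Th4}
Let $p>2$, $m\ne2$ and $d>m/(m-1)$, and let $\omega$ be irrational. Then there is a H\"older continuous $T$-periodic force for which {\rm (DNP)} has a stable quasi-periodic solution $U$ with $\cM(U)=T^{-1}(\Z+\omega\Z)$. Moreover, no solution starting from a datum in $\cY$ sufficiently close to $U(0)$ in the supremum norm is asymptotic to a periodic function, of any period.
\end{theorem}

\begin{proof}
Take $U$ from Theorem \ref{Th2} ii) with $\cM=T^{-1}(\Z+\omega\Z)$. By \eqref{hull}, it is a continuous function of $(t/T,\omega t/T)\in\T^2$. It has a frequency $\lambda$ with $\lambda T\notin\Q$. Let $a\neq0$ be the corresponding Fourier coefficient.

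Let $u$ be a solution with $u(0)\in\cY$ and $\|u(0)-U(0)\|<\|a\|$, and let $V$ be its almost periodic limit given by Theorem \ref{Th1}. By \eqref{contr}, $\lambda$ is also a frequency of $V$. Suppose that $u$ is asymptotic to a function of period $T'$. Then $V$ has period $T'$, so $\lambda T'\in\Z$ and $T'/T$ is irrational. The force $f=\cE V$ has both periods and is therefore independent of $t$. Integrating
\[
|V_t|_p^p+\frac{d}{dt}\Big(\phi(V)-\int_\Omega fV\,dx\Big)=0
\]
over $(0,T')$, we find that $V$ is constant in time. This contradicts $\lambda\ne0$.
\end{proof}

\appendix
\section{Appendix}

For $p<dm/(d-m)_+$ the following lemma is contained in \cite{C} and \cite{AS1}. The time discretization of \cite{C} works for all exponents when the data are bounded, as we now recall.

\begin{lemma}\label{exist}
Assume {\rm (A.1)} and let $u_0\in W^{1,m}_0(\Omega)\cap L^\infty(\Omega)$. Then {\rm (DNP)} has a solution on $[t_0,\infty)$ with $u(t_0)=u_0$.
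\end{lemma}

\begin{proof}
It suffices to construct a bounded solution on $[t_0,t_0+1]$ and to iterate. Let $k=1/N$, $u^0=u_0$ and $f_n=f(\cdot,t_0+nk)$. By convex minimization in $L^p(\Omega)$ we solve
\[
\alpha(v^n)+\partial\phi(u^n)=f_n,\qquad v^n=(u^n-u^{n-1})/k .
\]
Testing by $(\pm u^n-\|u^{n-1}\|-k\|f\|^q)_+$ gives $\|u^n\|\le\|u^{n-1}\|+k\|f\|^q$. Testing by $v^n$ gives
\begin{equation}\label{disc}
k\sum_{j\le n}|v^j|_p^p+\phi(u^n)\le\phi(u_0)+k\sum_{j\le n}\int_\Omega f_jv^j\,dx .
\end{equation}
Hence the piecewise linear interpolants $u_k$ are bounded in $W^{1,p}(t_0,t_0+1;L^p(\Omega))$. Their values lie in a bounded subset of $W^{1,m}_0(\Omega)\cap L^\infty(\Omega)$, which is precompact in $L^p(\Omega)$.

Along a subsequence, $u_k\to u$ in $C([t_0,t_0+1];L^p(\Omega))$, $u_k'\rightharpoonup u'$ in $L^p$, and $\alpha(u_k')\rightharpoonup f-\xi$ in $L^{p'}$ for some $\xi$. By the demiclosedness of $\partial\phi$ we have $\xi\in\partial\phi(u)$. From \eqref{disc} and Proposition \ref{chain},
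\[
\limsup_{k\to0}\iint\alpha(u_k')u_k'\le\iint fu'+\phi(u_0)-\phi(u(t_0+1))=\iint(f-\xi)u' .
\]
Minty's argument now gives $f-\xi=\alpha(u')$.
\end{proof}

\end{document}
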